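\documentclass[11pt]{amsart}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\Op}{{\rm Op}_h}
\newcommand{\jx}{\langle\xi\rangle}

\begin{document}

\title[Transmission eigenvalues with arbitrary contrast]{Weyl asymptotics for transmission eigenvalues with arbitrary contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the interior transmission eigenvalues of a smooth absorbing medium whose contrast may vanish or change sign on the boundary in an arbitrary way. We prove Weyl asymptotics with remainder for every strength of the absorption outside a set of Hausdorff dimension zero, and for every strength under a generic condition. The spectrum splits: the absorbing medium gives the Weyl term in the lower half-plane, and the other medium gives it in the upper one. When the contrast changes sign transversally, the eigenvalues converge to a discrete set as the absorption tends to zero. This set does not depend on the absorption profile, contains the transmission eigenvalues of the non-absorbing problem, and satisfies the full Weyl law.
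\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove that transmission eigenvalues exist, and to count them, when no condition is imposed on the contrast. Consider a bounded connected open set $\Omega\subset\mathbb{R}^d$, $d\ge2$, with smooth boundary. Divide the components of $\partial\Omega$ into two groups $\Gamma\neq\emptyset$ and $\Gamma_0$, and let $\nu$ be the inner unit normal. We study the problem
\begin{equation}\label{eq:1.1}
\left\{
\begin{array}{l}
(\nabla c_1\nabla+\lambda^2n_1+i\lambda tm)u_1=0\quad\mbox{in }\Omega,\\
(\nabla c_2\nabla+\lambda^2n_2)u_2=0\quad\mbox{in }\Omega,\\
u_1=u_2,\ c_1\partial_\nu u_1=c_2\partial_\nu u_2\quad\mbox{on }\Gamma,\\
u_1=u_2=0\quad\mbox{on }\Gamma_0.
\end{array}
\right.
\end{equation}
The functions $c_j,n_j\in C^\infty(\overline\Omega)$ are strictly positive, $t\ge0$ is the strength of the absorption, and $m\in C^\infty(\overline\Omega)$ satisfies
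\begin{equation}\label{eq:1.2}
m\ge0\ \mbox{ in }\Omega,\qquad m>0\ \mbox{ on }\Gamma.
\end{equation}
We always assume that we are in one of two cases:
\begin{itemize}
\item the {\it isotropic case}, $c_1\equiv c_2\equiv1$;
\item the {\it anisotropic case}, $c_1>c_2$ on $\Gamma$ or $c_1<c_2$ on $\Gamma$.
\end{itemize}
A transmission eigenvalue is a number $\lambda$ for which (\ref{eq:1.1}) has a non-zero solution in $C^\infty(\overline\Omega)^2$. Eigenvalues are counted with algebraic multiplicity. At $\lambda'$ this is the dimension of the space of polynomials in $(\lambda-\lambda')^{-1}$, with coefficients in $C^\infty(\overline\Omega)^2$ and no constant term, which satisfy the boundary conditions and make the left-hand sides of the two equations holomorphic at $\lambda'$.

We call $a=c_1n_1-c_2n_2$ the contrast, and we set
$$\tau_j=\frac{\omega_d}{(2\pi)^d}\int_\Omega(n_j/c_j)^{d/2}dx,$$
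where $\omega_d$ is the volume of the unit ball. The known asymptotics for the number of all eigenvalues rest on the hypothesis
\begin{equation}\label{eq:1.3}
a\neq0\quad\mbox{on }\Gamma.
\end{equation}
In the isotropic case, discreteness under a condition of this type is due to Sylvester \cite{S}. Robbiano \cite{R1}, \cite{R2} obtained the leading term $(\tau_1+\tau_2)r^d$ of the counting function, with or without absorption. For $t=0$, remainder estimates follow from the work of Petkov and Vodev \cite{PV} and the eigenvalue-free regions of \cite{V1}, \cite{V2}, and less regular coefficients are treated in \cite{NN}, \cite{FN}. The contrast may vanish identically on $\Gamma$ in \cite{V3}, but one of its normal derivatives must then vanish nowhere. Understanding the spectrum with no condition on the contrast is a long-standing open problem; see Section 2.2 of the survey \cite{CV}.

For absorbing media, Cakoni, Colton and Haddar \cite{CCH} proved discreteness, and existence for small absorption or under spherical symmetry. Vodev \cite{V4}, \cite{V5} studied (\ref{eq:1.1}) under (\ref{eq:1.2}) and found eigenvalue-free regions on both sides of the real axis. His results do not say whether there are any eigenvalues on either side. We know of no asymptotic formula for the number of all eigenvalues when $a$ changes sign on $\Gamma$, and of no separate count for the two half-planes even under (\ref{eq:1.3}).

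Given $0<\theta<\pi/2$, let $N_\pm(r)$ be the number of eigenvalues with $1\le|\lambda|\le r$ and $0<\pm\arg\lambda\le\theta$. We say that {\it the Weyl law holds at $t$} if, for all such $\theta$ and all $\epsilon>0$,
\begin{equation}\label{eq:1.4}
N_-(r)=\tau_1r^d+O(r^{d-1/2+\epsilon}),\qquad N_+(r)=\tau_2r^d+O(r^{d-1/2+\epsilon}),
\end{equation}
\begin{equation}\label{eq:1.5}
\sum_{1\le|\lambda|\le r,\ |\arg\lambda|\le\theta}|\Im\lambda|=O(r^{d+\epsilon}),
\end{equation}
the sum being over the eigenvalues. Our main result needs no relation between $n_1$ and $n_2$ and no geometric assumption.

\begin{Theorem}\label{1.1}
For every $t>0$ the transmission eigenvalues in $\{\Re\lambda>0\}$ are non-real, have finite multiplicities, and do not accumulate in this half-plane. There is a set $\mathcal{E}\subset(0,\infty)$ of Hausdorff dimension zero such that the Weyl law holds at every $t\in(0,\infty)\setminus\mathcal{E}$.
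\end{Theorem}

To state when there are no exceptional values, introduce the set of degenerate zeros of the contrast,
$$\Sigma=\{x\in\Gamma:\ a(x)=0,\ \nabla_\Gamma a(x)=0\}.$$

\begin{Theorem}\label{1.2}
In the isotropic case the Weyl law holds at every $t>0$ such that
\begin{equation}\label{eq:1.6}
|\partial_\nu a|<2tm\sqrt{n_1}\quad\mbox{on }\Sigma.
\end{equation}
In the anisotropic case it holds at every $t>0$ if (\ref{eq:1.3}) is satisfied.
\end{Theorem}

Our third result is a limiting absorption principle. It attaches a discrete spectrum of full Weyl density to a non-absorbing medium whose contrast changes sign on the boundary.

\begin{Theorem}\label{1.3}
Consider the isotropic case and suppose that $\Sigma=\emptyset$. As $t\to0^+$, the transmission eigenvalues converge, with multiplicities and locally uniformly in $\{\Re\lambda>0\}$, to a discrete set $Z_0$. This set is independent of $m$ and contains every transmission eigenvalue with $\Re\lambda>0$ of the problem with $t=0$. For all $0<\theta<\pi/2$ and $\epsilon>0$,
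\begin{equation}\label{eq:1.7}
\#\{\lambda\in Z_0:\ 1\le|\lambda|\le r,\ |\arg\lambda|\le\theta\}=(\tau_1+\tau_2)r^d+O(r^{d-1/2+\epsilon}).
\end{equation}
\end{Theorem}

\begin{rem}\label{1.4}
Condition (\ref{eq:1.6}) holds for all $t>0$ if $\Sigma=\emptyset$, which is true for an open dense set of indices. It also holds for all $t>0$ if the extension of $n_1-n_2$ by zero across $\Gamma$ is of class $C^1$, whatever its sign. For arbitrary indices it holds for large $t$, so in the isotropic case $\mathcal{E}$ can be taken bounded.
\end{rem}

\begin{rem}\label{1.5}
The spectrum is symmetric under $\lambda\mapsto-\overline\lambda$. We stay away from the imaginary axis because the isotropic problem is not elliptic at the points $-itm(x)/a(x)$, $x\in\Gamma$, and these may form an unbounded set.
\end{rem}

\begin{rem}\label{1.6}
We do not know whether $\mathcal{E}$ can always be taken empty. We do not claim that every point of $Z_0$ has a smooth eigenfunction at $t=0$, and we prove nothing about the non-absorbing problem when $\Sigma\neq\emptyset$. The remainder in (\ref{eq:1.4}) is probably not optimal.
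\end{rem}

Let us outline the proofs. As in \cite{PV} and \cite{V5}, we reduce (\ref{eq:1.1}) to the difference $T$ of two Dirichlet-to-Neumann maps. Put $h\sim|\lambda|^{-1}$. In the isotropic case $T$ is, up to an elliptic factor, of the form $a+O(h)$, and the absorption is no larger than the error. It therefore does not restore ellipticity with a parameter. We do not try to invert $T$ near the real axis. We build an invertible operator $T_\sharp$ that differs from $T$ by a term of effective rank $O(h^{1-d-\epsilon})$, and we study $D=\det(T_\sharp^{-1}T)$ (Sections 2--5).

On the real axis both $T$ and $T_\sharp$ have positive imaginary part. This bounds the argument of $D$ and separates the two half-planes (Section 6). The separation is a counterpart of the Weyl law of Lakshtanov and Vainberg \cite{LV}, who count the real eigenvalues of a non-absorbing medium with signs.

It then suffices to bound $|D|$ from below at one point of each half-plane. Under (\ref{eq:1.6}) we do this with Sobolev spaces of variable order, a tool taken from Faure and Sj\"ostrand \cite{FS} and Dyatlov and Zworski \cite{DZ}. In general we use the subharmonicity of $\log|D|$ in $t$, in the spirit of Christiansen's work on resonances \cite{C}. Limiting absorption was used for a different sign-changing problem in \cite{BCC}.

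\section{The Dirichlet-to-Neumann maps}

Fix $\lambda_0>0$ and angles $3\pi/8<\theta<\theta_2<\theta_1<\pi/2$. From now on $h>0$ is small, $t$ ranges over a bounded subset of $\mathbb{C}$, and
$$\lambda\in\mathcal{Q}=\{\lambda_0<|\lambda|<3/h,\ |\arg\lambda|<\theta_1\},\qquad z=h\lambda.$$
All Sobolev norms are semiclassical, and $H^s$ stands for $H^s(\Gamma)$. We write $\Psi^k$ for the $h$-pseudodifferential operators of order $k$ on $\Gamma$; their calculus and G{\aa}rding's inequalities can be found in \cite{Z}. Membership in $\Psi^k$ is meant uniformly in $\lambda$ and $t$. An operator is negligible if it is $O(h^\infty)$ between any two Sobolev spaces. We put $\Lambda=(1-h^2\Delta_\Gamma)^{1/2}$ and
$$V_1=z^2n_1+ihztm,\qquad V_2=z^2n_2,\qquad L_j=-h^2\nabla c_j\nabla-V_j.$$
Inverses in $\Omega$ are taken with the Dirichlet condition, and all functions in $\Omega$ vanish on $\Gamma_0$. When $L_j$ is invertible, we set $\mathcal{N}_jf=-hc_j\partial_\nu u|_\Gamma$, where $L_ju=0$ and $u|_\Gamma=f$. Let
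$$T=\mathcal{N}_2-\mathcal{N}_1.$$

We first separate off the poles of $T$. Let $\Pi$ be the spectral projection of the Dirichlet realization of $-h^2\Delta$ on $[0,\mu]$. It has rank $O(h^{-d})$, and it is $O(1)$ from $L^2(\Omega)$ to every $H^s(\Omega)$. Fix $\mu$ so that $\mu\min(1,c_j)\ge2\sup|V_j|+2$. Then $\widetilde L_j=L_j+\mu\Pi$ is uniformly coercive on $H_0^1(\Omega)$. Denote by $\mathcal{K}_j$ its Poisson operator and by $\widetilde{\mathcal{N}}_j$ its Dirichlet-to-Neumann map, and put $\widetilde T=\widetilde{\mathcal{N}}_2-\widetilde{\mathcal{N}}_1$. These operators are holomorphic in $(\lambda,t)$. Green's formula gives, for real $\lambda$ and $t\ge0$,
\begin{equation}\label{eq:2.1}
\Im\langle\mathcal{N}_1f,f\rangle=-zt\int_\Omega m|u|^2,\qquad\Im\widetilde{\mathcal{N}}_1\le0,\qquad\Im\widetilde{\mathcal{N}}_2=0.
\end{equation}

Let $Y_j=\Pi\mathcal{K}_j$. Its transpose for the bilinear pairings is $Y_j'g=h^2c_j\partial_\nu\widetilde L_j^{-1}\Pi g|_\Gamma$, and $\widetilde{\mathcal{N}}_j$ is its own transpose. Elliptic regularity, duality and interpolation therefore give, for all real $s$,
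\begin{equation}\label{eq:2.2}
\|\widetilde{\mathcal{N}}_j\|_{H^s\to H^{s-1}}\le C,\qquad\|Y_j\|_{H^{-s}\to L^2(\Omega)}+\|Y_j'\|_{L^2(\Omega)\to H^s}\le Ch^{1/2}.
\end{equation}
On the range of $\Pi$ define
$$M_j=I-\mu\Pi\widetilde L_j^{-1}\Pi,\qquad D_j=\det M_j.$$
A function $u$ solves $L_ju=0$, $u|_\Gamma=f$ if and only if
\begin{equation}\label{eq:2.3}
u=\mathcal{K}_jf+\mu\widetilde L_j^{-1}g\quad\mbox{with}\quad M_jg=Y_jf,
\end{equation}
and then $g=\Pi u$. Consequently
\begin{equation}\label{eq:2.4}
\mathcal{N}_j=\widetilde{\mathcal{N}}_j-\mu h^{-1}Y_j'M_j^{-1}Y_j,\qquad M_j^{-1}=I+\mu\Pi L_j^{-1}\Pi.
\end{equation}

A superscript $0$ will indicate $t=0$. Let $\mathcal{S}_j$ be the set of square roots of the Dirichlet eigenvalues of $-n_j^{-1}\nabla c_j\nabla$. Since $L_j=(I-\mu\Pi\widetilde L_j^{-1})\widetilde L_j$, the zeros of $D_1^0$ and $D_2$ are the points of $\mathcal{S}_1$ and $\mathcal{S}_2$, with multiplicities. We will use the classical Weyl formula (see \cite{H}, Section 29.3)
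\begin{equation}\label{eq:2.5}
\#(\mathcal{S}_j\cap[0,r])=\tau_jr^d+O(r^{d-1}).
\end{equation}
To count zeros we use the variable $\zeta=\sigma+iy=\log z$ in the rectangle
$$\mathcal{R}=\{|\sigma|<1,\ |y|<\theta_1\},$$
with the two base points $\zeta_\pm=\pm i\pi/4$. We write $z_\pm=e^{\zeta_\pm}$.

\begin{lemma}\label{2.1}
There is $C_1>0$ such that $\|M_j^{-1}\|\le C/|y|$ for $\zeta\in\mathcal{R}$, $|y|\ge C_1h$. If $t>0$, then $D_1$ vanishes only for $y<0$, and for $y=0$ we have
\begin{equation}\label{eq:2.6}
\|M_j^{-1}\|\le C\,{\rm dist}(z,h\mathcal{S}_j)^{-2}.
\end{equation}
\end{lemma}

{\it Proof.} The spectral theorem gives $\|(L_j^0)^{-1}\|\le R:=C/{\rm dist}(z,h\mathcal{S}_j)$. As $L_1-L_1^0=O(h)$, the first assertion follows from (\ref{eq:2.4}). If $t>0$ and $u\in H_0^1(\Omega)$ solves $L_1u=0$, then
$$2\,\Im\lambda\int n_1|u|^2+t\int m|u|^2=0.$$
For $\Im\lambda\ge0$ this makes $u$ vanish near $\Gamma$, and so everywhere by unique continuation. Finally, let $z$ be real and $L_1u=g$. Then $\|hztmu\|^2\le C\|g\|\|u\|$, so that $\|u\|\le R(\|g\|+C\|g\|^{1/2}\|u\|^{1/2})$. This gives (\ref{eq:2.6}) for $j=1$, and the case $j=2$ is immediate.
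\eproof

\section{Parametrix in the elliptic region and the model operator}

Put $\rho_j=(|\xi|^2-V_j/c_j)^{1/2}$ with $\Re\rho_j>0$, where $|\xi|$ is the length of a covector on $\Gamma$. In the isotropic case let
$$q=z^{-2}(V_1-V_2)=a+wm,\qquad w=it/\lambda.$$
Take $\mu_1\ge3\mu$ and a smooth function $0\le\chi\le1$ which vanishes on $[0,\mu_1]$ and equals $1$ on $[2\mu_1,\infty)$. Set $X=\chi(-h^2\Delta_\Gamma)$. Define $\widetilde\rho_j$ by adding to $\rho_j^2$ a non-negative smooth function of $|\xi|^2$, equal to $\mu$ on $[0,\mu]$ and to $0$ on $[2\mu,\infty)$. Then $\Re\widetilde\rho_j\ge c\jx$. Hence $\widetilde E=\Op((\widetilde\rho_1+\widetilde\rho_2)^{-1})$ is elliptic, invertible for small $h$, and holomorphic in $(\lambda,t)$.

\begin{lemma}\label{3.1}
{\rm (i)} For $z=z_\pm$ we have $\mathcal{N}_j\in\Psi^1$, with principal symbol $c_j\rho_j$. In the isotropic case
\begin{equation}\label{eq:3.1}
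T=z^2E(q+hB),\qquad E=\Op((\rho_1+\rho_2)^{-1}),\quad B\in\Psi^{-1},
\end{equation}
and the principal symbol of $B$ satisfies
\begin{equation}\label{eq:3.2}
b=\frac{\partial_\nu q}{\rho_1+\rho_2}+O(|q|+|\nabla_\Gamma q|)\jx^{-1}.
\end{equation}
{\rm (ii)} For all $\lambda\in\mathcal{Q}$ we have $X\widetilde{\mathcal{N}}_jX\in\Psi^1$, with principal symbol $\chi(|\xi|^2)^2c_j\rho_j$. In the isotropic case
\begin{equation}\label{eq:3.3}
X\widetilde TX=z^2\widetilde E(XqX+h\widetilde B),\qquad\widetilde B\in\Psi^{-1}.
\end{equation}
\end{lemma}

{\it Proof.} We use the standard parametrix for the Dirichlet problem in a region of $T^*\Gamma$ where $\Re\rho_j\ge c\jx$ (see \cite{V1}, and Section 6 of \cite{V5}). This is an operator $\mathcal{P}_j$ whose values are supported near $\Gamma$. On data microlocalized in the region, and up to negligible errors, it satisfies $\mathcal{P}_jf|_\Gamma=f$ and $L_j\mathcal{P}_jf=0$. Moreover, $-hc_j\partial_\nu\mathcal{P}_j|_\Gamma\in\Psi^1$ has principal symbol $c_j\rho_j$.

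In (i) the region is the whole of $T^*\Gamma$ and $L_j^{-1}=O(1)$. So $\mathcal{P}_j$ is the Poisson operator up to a negligible error. In (ii) we take the region $|\xi|^2>2\mu$. The values of $\mathcal{P}_jX$ are tangentially microlocalized in this region, and there the Dirichlet eigenfunctions spanning the range of $\Pi$ are $O(h^\infty)$, by the tangential elliptic estimate. Thus $\Pi\mathcal{P}_jX$ is negligible. By the coercivity of $\widetilde L_j$, so is $(\mathcal{K}_j-\mathcal{P}_j)X$.

It remains to compute the difference in the isotropic case. Let $x_1$ be the distance to $\Gamma$ and write $-h^2\Delta=-h^2\partial_1^2-h^2H\partial_1+Q(x_1)$, with $H$ a function and $Q$ tangential. Microlocally and modulo negligible terms, there is a factorization (see \cite{LU})
$$L_j=(-h\partial_1+A_j-hH)(h\partial_1+A_j),$$
where $A_j(x_1)\in\Psi^1$ has principal symbol $\rho_j$, and $A_j(0)$ is the Dirichlet-to-Neumann map of the parametrix. The factorization is equivalent to $A_j^2-h\partial_1A_j-hHA_j=Q-V_j$. So $A=A_2-A_1$ satisfies
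$$A_2A+AA_1-h\partial_1A-hHA=z^2q.$$
This linear equation determines the symbol of $A$ recursively, in the form $z^2\sum h^le_l$ with $e_l$ of order $-1-l$. We find $e_0=q/(\rho_1+\rho_2)$. The function $(\rho_1+\rho_2)e_1$ is the sum of $\partial_1e_0$ and of terms of order $-1$ which are linear in $e_0$ and its first derivatives on $T^*\Gamma$. These terms are $O(|q|+|\nabla_\Gamma q|)\jx^{-1}$. The symbol of $Eq$ is $e_0+hO(|q|+|\nabla_\Gamma q|)\jx^{-2}$ modulo lower order terms. This proves (\ref{eq:3.1}) and (\ref{eq:3.2}).

The same computation gives (\ref{eq:3.3}). Indeed, $[X,\widetilde E]\in h\Psi^{-\infty}$, and a negligible operator remains negligible after division by $z^2$, because $|z|\ge\lambda_0h$.
\eproof

Let $k$ be a large integer, to be chosen in Section 5. We define the model operator by
\begin{equation}\label{eq:3.4}
T_\sharp=\left\{\begin{array}{ll}
X\widetilde TX+iC_0z^2\widetilde E\Lambda^{-k}&\mbox{in the isotropic case,}\\
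X\widetilde TX+i\Lambda^{-k}&\mbox{in the anisotropic case.}
\end{array}\right.
\end{equation}
It is holomorphic in $(\lambda,t)$. By (\ref{eq:2.1}) and G{\aa}rding's inequality,
\begin{equation}\label{eq:3.5}
\Im\langle T_\sharp f,f\rangle>0\qquad\mbox{for }\lambda>0,\ t\ge0,\ 0\neq f\in C^\infty(\Gamma).
\end{equation}
In the isotropic case $T_\sharp=z^2\widetilde EP_\sharp$, where
$$P_\sharp=q+h\widetilde B+J,\qquad J=XqX-q+iC_0\Lambda^{-k}\in\Psi^{-k}.$$
The principal symbol of $XqX-q$ has compact support. We can therefore fix $C_0$ so large that the principal symbol $\sigma_J$ of $J$ satisfies
\begin{equation}\label{eq:3.6}
\left|\sigma_J-iC_0\jx^{-k}\right|\le\tfrac14C_0\jx^{-k}.
\end{equation}
Note that $\widetilde B$ depends on neither $k$ nor $C_0$.

\section{Study of the degenerate boundary operator}

The next estimate replaces ellipticity at the zeros of the contrast.

\begin{prop}\label{4.1}
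Let $\delta>0$ and $P=a+wm+hB+J$. Assume that $w$ is bounded and $\Im w\ge\delta|w|>0$, that $B\in\Psi^{-1}$ has principal symbol $b$, and that either $J=0$ or $J\in\Psi^{-k}$ satisfies (\ref{eq:3.6}). If $\Sigma\neq\emptyset$, assume also that
\begin{equation}\label{eq:4.1}
|w|\le h/\delta,\qquad h^{-1}m(x)\,\Im w+\Im b(x,\xi)\ge\delta\quad\mbox{for all }x\in\Sigma\mbox{ and all }\xi.
\end{equation}
Then there are $s_0>0$ and a Hilbert space $H^{s_0}\subset\mathcal{H}\subset H^{-s_0}$, both independent of $w$ and $J$, with the following properties. The embeddings and the operators in $\Psi^0$ acting on $\mathcal{H}$ are uniformly bounded. For small $h$, the operator $P$ is invertible on $C^\infty(\Gamma)$ and
\begin{equation}\label{eq:4.2}
\|P^{-1}\|_{H^{s_0}\to\mathcal{H}}+\|P^{-1}\|_{\mathcal{H}\to H^{-s_0}}\le Ch^{-1}.
\end{equation}
\end{prop}

{\it Proof.} Write $da$ for the differential of $a|_\Gamma$. For $|l|\le1$ and a large constant $\kappa$, put
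$$G_l=-\kappa\,\langle\xi,da\rangle\frac{1+\log\jx}{\jx}+l\log\jx,\qquad W_l=\Op(e^{G_l}).$$
We use the calculus of operators of variable order (\cite{Z}, Section 8.3, and \cite{DZ}, Section 3.1). For small $h$ the operator $W_l$ is invertible, and $\|\Lambda^rW_lf\|$ is equivalent to $\|W_{l+r}f\|$. Conjugation by $W_l$ changes an element of $\Psi^r$ by an element of $h\Psi^{r-1/2}$. For the function $a$ we have, more precisely,
$$W_l\,a\,W_l^{-1}=a+ih\Op(\gamma)+h^2\Psi^{-3/2},\qquad\gamma=-\partial_\xi G_l\cdot da.$$
The real symbol $\gamma$ has order $-1+0$, and
\begin{align*}
\gamma&=\kappa|da|^2\frac{1+\log\jx}{\jx}-\kappa\langle\xi,da\rangle^2\frac{\log\jx}{\jx^3}-l\frac{\langle\xi,da\rangle}{\jx^2}\\
&\ge\frac{\kappa|da|^2-|da|}{\jx}.
\end{align*}

Let $\delta_1>0$ be small and then take $\epsilon_0>0$ much smaller. Set $P_l=e^{i\epsilon_0a}W_lPW_l^{-1}$. The contribution of $J$ to $\Im P_l$ is non-negative, by (\ref{eq:3.6}) and G{\aa}rding's inequality. The contribution of $wm$ is at least $(1-\delta_1)m\,\Im w$, since conjugation changes this term by $O(h|w|)$. Therefore, in the sense of quadratic forms,
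\begin{align*}
\Im P_l\ge{}&a\sin(\epsilon_0a)+(1-\delta_1)m\,\Im w\\
&+h\,\Re\Op\left(\gamma\cos(\epsilon_0a)+\Im(e^{i\epsilon_0a}b)\right)-Ch^2\Lambda^{-1}.
\end{align*}

We bound the first two terms from below by operators of order $-1$. For small $h$ the first is at least $h\kappa\,a\Lambda^{-1}a$. If $\Sigma=\emptyset$ we drop the second and put $\beta=0$. Otherwise we use $m\ge m^{1/2}R(R^2-h^2\Delta_\Gamma)^{-1/2}m^{1/2}$ and put
$$\beta=(1-\delta_1)h^{-1}m\,\Im w\,\frac{R}{(R^2+|\xi|^2)^{1/2}}.$$
In both cases
$$\Im P_l\ge h\,\Re\Op(v)-Ch^2\Lambda^{-1},\qquad v=\kappa a^2\jx^{-1}+\gamma\cos(\epsilon_0a)+\beta+\Im(e^{i\epsilon_0a}b).$$

We claim that the constants can be chosen so that $v\ge c\jx^{-1}$. We have $b=O(\jx^{-1})$, so (\ref{eq:4.1}) implies $\delta\le h^{-1}m\,\Im w\le C$ on $\Sigma$. Take $\delta_1$ small and $R$ large. Then $\jx(\beta+\Im b)\ge c>0$ over $\Sigma$: for bounded $\xi$ this follows from (\ref{eq:4.1}), and for large $\xi$ it holds because $\beta$ dominates $b$. By equicontinuity in $x$, and since $\jx\gamma\ge-|da|$, we get $\jx v\ge c/2$ over a neighbourhood $U$ of $\Sigma$ which does not depend on $\kappa$. Outside $U$ the function $a^2+|da|^2$ has a positive lower bound, and
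$$\jx v\ge\kappa(a^2+|da|^2/2)-C,$$
with $C$ independent of $\kappa$. A large $\kappa$ proves the claim.

The sharp G{\aa}rding inequality now gives $\Im P_l\ge ch\Lambda^{-1}$ for small $h$. Hence, for smooth $f$,
$$\|\Lambda^{-1/2}W_lf\|\le Ch^{-1}\|\Lambda^{1/2}W_lPf\|.$$
In particular $P$ is injective on $C^\infty(\Gamma)$. For fixed $h$ it is the sum of a non-vanishing function and an operator of order $-1$. So it is elliptic of index zero, and thus invertible. We obtain (\ref{eq:4.2}) by taking $l=\pm1/2$, with $\mathcal{H}=W_0^{-1}L^2$ and $s_0=\kappa\max|da|+2$.
\eproof

\begin{prop}\label{4.2}
There is $s\ge1$, independent of $k$, such that for small $h$ and $\lambda\in\mathcal{Q}$ the operator $T_\sharp$ is elliptic in the classical sense, is invertible on $C^\infty(\Gamma)$, and satisfies
\begin{equation}\label{eq:4.3}
\|T_\sharp^{-1}\|_{H^s\to H^{-s}}\le C|z|^{-2}h^{-1}.
\end{equation}
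This holds uniformly in each of the following situations:

{\rm (a)} the anisotropic case, provided $\mu_1$ is large;

{\rm (b)} the isotropic case with $|t|\ge t_0>0$ and $|\arg(t/\lambda)|\le\theta_1$;

{\rm (c)} the isotropic case with $\Sigma=\emptyset$ and $0<t\le1$.
\end{prop}

{\it Proof.} In (a) we have $|\Re(c_2\rho_2-c_1\rho_1)|\ge c\jx$ for $|\xi|^2\ge\mu_1$. So the principal symbol $\chi^2(c_2\rho_2-c_1\rho_1)+i\jx^{-k}$ is elliptic on all of $T^*\Gamma$.

In (b) we have $\Im q\ge ch$ on $\Gamma$. By (\ref{eq:3.6}),
$$\Im P_\sharp\ge ch-Ch\Lambda^{-1}+c\Lambda^{-k}\ge ch/2$$
for small $h$, so that $P_\sharp^{-1}=O(h^{-1})$ on $L^2$.

In (c) we apply Proposition \ref{4.1} to $P_\sharp$ and take $s=s_0+1$.
\eproof

\begin{prop}\label{4.3}
For $z=z_\pm$, some $s$, and small $h$, the operator $T$ is invertible and
\begin{equation}\label{eq:4.4}
\|T^{-1}\|_{H^s\to H^{-s}}\le Ch^{-1}
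\end{equation}
in each of the following situations:

{\rm (a)} $t$ is as in Theorem \ref{1.2};

{\rm (b)} we are in the isotropic case, $\Sigma=\emptyset$ and $0<t\le1$, the bound being uniform in $t$;

{\rm (c)} the indices are arbitrary and $t=t_\pm$, where $t_\pm\in\mathbb{C}$ are suitable constants, positive in the isotropic case.
\end{prop}

{\it Proof.} Consider first the isotropic case, and apply Proposition \ref{4.1} to the operator $q+hB$ in (\ref{eq:3.1}). This gives (b) at once. For (a), note that $\Im w=ht/\sqrt2$. Over $\Sigma$, formula (\ref{eq:3.2}) becomes
$$b=\frac{\partial_\nu a}{2(|\xi|^2\mp in_1)^{1/2}}+O(h).$$
The modulus and the absolute value of the argument of $(|\xi|^2\mp in_1)^{-1/2}$ both decrease with $|\xi|$. So its imaginary part is at most $(2n_1)^{-1/2}$ in absolute value. It follows that over $\Sigma$
$$h^{-1}m\,\Im w+\Im b\ge\frac1{\sqrt2}\left(tm-\frac{|\partial_\nu a|}{2\sqrt{n_1}}\right)-O(h),$$
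and (\ref{eq:1.6}) implies (\ref{eq:4.1}). Since (\ref{eq:1.6}) holds for large $t$, we also get (c).

In the anisotropic case let $E_0=\Op(c_1\rho_1+c_2\rho_2)$. By Lemma \ref{3.1},
$$E_0T=-(c_2^2-c_1^2)h^2\Delta_\Gamma\pm ia+ihz_\pm tc_1m+hB_0.$$
Here $B_0\in\Psi^1$, with bounds independent of $t$ as long as $h|t|$ is small. Under (\ref{eq:1.3}) this operator is elliptic on all of $T^*\Gamma$, which gives (a). For (c), let $e$ be the sign of $c_2-c_1$ on $\Gamma$ and define $t_\pm$ by $iz_\pm t_\pm=eR$. If $R$ is large and $h$ is small,
$$e\,\Re\langle E_0Tf,f\rangle\ge c\|h\nabla_\Gamma f\|^2+(cR-C)h\|f\|^2\ge c'h\|f\|_{H^1}^2.$$
For fixed $h$ the operator $T$ is elliptic of index zero, so (\ref{eq:4.4}) follows.
\eproof

\section{The characteristic determinant}

In this section and the next one, we are in one of the situations of Proposition \ref{4.2}. We take the same $s$ in (\ref{eq:4.3}) and (\ref{eq:4.4}). Given $0<\epsilon<1$, choose $k>2s$ so large that
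$$p=\frac{d-1}{k-2s}\quad\mbox{satisfies}\quad(2d+1)p\le\epsilon.$$
Let $\varrho=1+\|M_1^{-1}\|+\|M_2^{-1}\|$. From (\ref{eq:2.2}), (\ref{eq:2.4}) and (\ref{eq:3.4}) we get
\begin{equation}\label{eq:5.1}
\|\widetilde T-T_\sharp\|_{H^{-s}\to H^{k-s}}\le C,\qquad\|T-T_\sharp\|_{H^{-s}\to H^{k-s}}\le C\varrho.
\end{equation}
The singular values of the embedding $H^{k-s}\subset H^s$ are $O((h^{d-1}j)^{-1/p})$. Hence $K=T_\sharp^{-1}(T-T_\sharp)$ is of trace class on $H^{-s}$, and we may define
$$D=\det(I+K),\qquad F=DD_1D_2.$$
Since $\sum_j\log(1+xj^{-1/p})\le Cx^p$, the singular values of $K$ satisfy
\begin{equation}\label{eq:5.2}
\sum_j\log(1+s_j(K))\le Ch^{1-d}(\varrho/h)^p,\qquad\zeta\in\mathcal{R}.
\end{equation}

\begin{prop}\label{5.1}
The function $F$ is holomorphic in $\lambda\in\mathcal{Q}$. For $t>0$ it has no real zeros, and its zeros are the transmission eigenvalues in $\mathcal{Q}$, with multiplicities. For $\zeta\in\mathcal{R}$ we have
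\begin{equation}\label{eq:5.3}
\log|F|\le Ch^{-d}\log(1/h),\qquad\log|D_j|\le Ch^{-d},\qquad\log|D_j(z_\pm)|\ge-Ch^{-d},
\end{equation}
\begin{equation}\label{eq:5.4}
\log|D|\le Ch^{1-d-\epsilon}\qquad\mbox{if }|y|\ge C_1h.
\end{equation}
If (\ref{eq:4.4}) holds, then $\log|D(z_\pm)|\ge-Ch^{1-d-\epsilon}$.
\end{prop}

{\it Proof.} On $H^{-s}\oplus{\rm Ran}\,\Pi\oplus{\rm Ran}\,\Pi$ consider
$$\mathcal{M}=\begin{pmatrix}T_\sharp^{-1}\widetilde T&\mu h^{-1}T_\sharp^{-1}Y_1'&-\mu h^{-1}T_\sharp^{-1}Y_2'\\-Y_1&M_1&0\\-Y_2&0&M_2\end{pmatrix}.$$
The operator $\mathcal{M}-I$ is holomorphic and of trace class. By (\ref{eq:2.4}) and the Schur complement formula, $F=\det\mathcal{M}$.

Let $t>0$. For fixed $h$ the operator $\mathcal{M}-I$ increases the Sobolev regularity of the first component. So the kernel and the Jordan chains of $\mathcal{M}$ consist of smooth vectors. By (\ref{eq:2.3}), the map
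$$(u_1,u_2)\mapsto(u_1|_\Gamma,\Pi u_1,\Pi u_2)$$
identifies the solutions of (\ref{eq:1.1}) with the kernel of $\mathcal{M}$. It also identifies the polar parts that define the multiplicity with the polar parts $v$ for which $\mathcal{M}v$ is holomorphic. Its inverse is given by the polar part of (\ref{eq:2.3}).

If $\lambda$ is real, Green's formula shows that a solution of (\ref{eq:1.1}) has $\int m|u_1|^2=0$. Then $u_1$ vanishes near $\Gamma$, and $u_1=u_2=0$ by unique continuation. So $F$ has no real zeros, and in particular $F\not\equiv0$. By the factorization theorem of Gohberg and Sigal \cite{GS}, the order of a zero of $\det\mathcal{M}$ is the dimension of the space of the polar parts $v$ above. This proves the assertion about multiplicities.

For $\zeta\in\mathcal{R}$, the operator $\mathcal{M}-I$ is the sum of two terms. One is $T_\sharp^{-1}(\widetilde T-T_\sharp)$, which satisfies (\ref{eq:5.2}) with $\varrho=1$. The other has rank $O(h^{-d})$ and norm $O(h^{-2})$. This gives the bound on $F$. The bounds on $D_j$ hold because $M_j$ and $M_j(z_\pm)^{-1}$ are bounded matrices of size $O(h^{-d})$. Estimate (\ref{eq:5.4}) follows from (\ref{eq:5.2}) and Lemma \ref{2.1}. Finally,
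$$D^{-1}=\det\left(I-T^{-1}(T-T_\sharp)\right),$$
and under (\ref{eq:4.4}) the right-hand side is estimated exactly as in (\ref{eq:5.2}).
\eproof

\section{Counting the zeros in the two half-planes}

Set $\Theta=h^{1-d-2\epsilon}$. We recall a standard consequence of the Riesz decomposition and Harnack's inequality. Let $\phi\ge0$ be superharmonic in a bounded domain $U\subset\mathbb{C}$, and let $U'\subset U$ be compact. Then, for every positive measure $\varpi$ on $U'$,
\begin{equation}\label{eq:6.1}
\int\phi\,d\varpi\le C\Big(\inf_{U'}\phi\Big)\sup_{\omega\in U}\int\log\frac{C}{|\zeta-\omega|}\,d\varpi(\zeta),
\end{equation}
where $C$ depends only on $U$ and $U'$.

\begin{lemma}\label{6.1}
Let $\Phi_1,\Phi_2$ be holomorphic in $\mathcal{R}$, with $\log|\Phi_i|\le\Theta/h$ and $\log|\Phi_i(\zeta_+)|\ge-\Theta/h$. Put $\Phi=\Phi_1/\Phi_2$. Suppose that $\Phi_2\neq0$ and $\log|\Phi|\le\Theta$ for $|y|>C_1h$, and that $\log|\Phi(\zeta_\pm)|\ge-\Theta$. Then
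\begin{equation}\label{eq:6.2}
\sup_{|\sigma|\le1/2}\int_{-\theta_2}^{\theta_2}\big|\log|\Phi(\sigma+iy)|\big|\,dy\le C\Theta\log(1/h).
\end{equation}
Moreover, $\sum|y|\le C\Theta$, the sum being over the zeros of $\Phi_1$ with $|\sigma|\le1/2$, $|y|\le\theta_2$.
\end{lemma}

{\it Proof.} Consider first the strip $|y|\le4C_1h$. Applying (\ref{eq:6.1}) to $\Theta/h-\log|\Phi_i|$ bounds its contribution to (\ref{eq:6.2}). By Jensen's inequality it contains $O(\Theta/h)$ of the zeros in question, and these contribute $O(\Theta)$ to the sum.

Next, the function $\phi=\Theta-\log|\Phi|$ is non-negative and superharmonic in $\mathcal{R}_+=\mathcal{R}\cap\{y>C_1h\}$, and $\phi(\zeta_+)\le2\Theta$. For $\zeta=\sigma+iy$ with $|\sigma|\le1/2$ and $4C_1h\le y\le\theta_2$, the Green function of $\mathcal{R}_+$ satisfies $g(\zeta_+,\zeta)\ge cy$. The Riesz decomposition of $\phi$ then gives $\sum y\le C\Theta$ for these zeros.

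Let $y\le y_0$, where $y_0$ is a small constant, and let $\mathcal{B}$ be the closed disc of centre $\zeta$ and radius $y/4$. On $\partial\mathcal{B}$ we have $g(\cdot,\zeta)\le\log9$. So the minimum principle gives $\phi(\zeta_+)\ge cy\inf_{\mathcal{B}}\phi$. By (\ref{eq:6.1}), rescaled to the disc of twice the radius, the integral of $\phi$ over the vertical diameter of $\mathcal{B}$ is at most $Cy\inf_{\mathcal{B}}\phi\le C\Theta$. The range $4C_1h\le y\le y_0$ is covered by $O(\log(1/h))$ such diameters. For $y_0\le y\le\theta_2$ we use (\ref{eq:6.1}) directly. The lower half of $\mathcal{R}$ is treated in the same way.
\eproof

The function $D$ has real poles, which we now move into the upper half-plane. For $\eta>0$, define $T^\eta$, $K^\eta$, $D^\eta$, $D_2^\eta$ and $F^\eta=D^\eta D_1D_2^\eta$ by replacing $M_2$ with $M_2+i\eta$, leaving $T_\sharp$ unchanged. For $y\le0$ we have $\Im\widetilde L_2\ge0$, and hence $\Im M_2\ge0$. So $D_2^\eta$ vanishes only for $y>0$.

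\begin{lemma}\label{6.2}
Let $t>0$. On the segment $y=0$ the function $D^\eta$ has no zeros or poles. It has a continuous argument $\vartheta_\eta$ there such that
\begin{equation}\label{eq:6.3}
\int_{-1/2}^{1/2}|\vartheta_\eta(\sigma)|\,d\sigma\le C\Theta,
\end{equation}
with $C$ independent of $\eta$.
\end{lemma}

{\it Proof.} For real $z$ the matrix $M_2$ is self-adjoint and $Y_2'=Y_2^*$. By (\ref{eq:2.1}) and (\ref{eq:2.4}),
$$\Im\langle T^\eta f,f\rangle\ge-\Im\langle\mathcal{N}_1f,f\rangle>0,\qquad0\neq f\in C^\infty(\Gamma).$$
Together with (\ref{eq:3.5}), this shows that $T^\eta+\beta T_\sharp$ is injective for all $\beta\ge0$. Hence $I+K^\eta$ has no eigenvalue in $(-\infty,0]$, and with the principal logarithm
$$\vartheta_\eta=\Im\,{\rm tr}\log(I+K^\eta)$$
is a continuous argument of $D^\eta$. The principal argument satisfies $|{\rm Arg}(1+\kappa)|\le C\log(1+|\kappa|)$. By Weyl's inequality between eigenvalues and singular values, $|\vartheta_\eta|\le C\sum\log(1+s_j(K^\eta))$. Since $\|(M_2+i\eta)^{-1}\|\le\|M_2^{-1}\|$, estimates (\ref{eq:5.2}) and (\ref{eq:2.6}) give
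$$|\vartheta_\eta|\le Ch^{1-d-p}\,{\rm dist}(z,h\mathcal{S}_1\cup h\mathcal{S}_2)^{-2p}.$$
The set $h\mathcal{S}_1\cup h\mathcal{S}_2$ has $O(h^{-d})$ points in a bounded interval, and $2p<1$. So the integral of the last factor is $O(h^{-2dp})$, which proves (\ref{eq:6.3}).
\eproof

\begin{prop}\label{6.3}
Let $t>0$, and suppose that
\begin{equation}\label{eq:6.4}
\log|D(z_\pm)|\ge-\Theta.
\end{equation}
For $-1/4\le\sigma_1<\sigma_2\le1/4$, the number of transmission eigenvalues with $e^{\sigma_1}<h|\lambda|\le e^{\sigma_2}$ and $0<\arg\lambda\le\theta$ is
\begin{equation}\label{eq:6.5}
\tau_2h^{-d}(e^{d\sigma_2}-e^{d\sigma_1})+O(h^{-d+1/2-3\epsilon}).
\end{equation}
The same holds for $-\theta\le\arg\lambda<0$, with $\tau_1$ in place of $\tau_2$. The sum of $|\arg\lambda|$ over all these eigenvalues is $O(\Theta)$. In situation {\rm (c)} of Proposition \ref{4.2} the estimates are uniform in $t$.
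\end{prop}

{\it Proof.} By Proposition \ref{5.1}, Lemma \ref{6.1} applies to $D=F/(D_1D_2)$. This proves the assertion on the sum of $|\arg\lambda|$.

Lemma \ref{6.1} also applies to $D_1/D_1^0$. Indeed, $\|M_1-M_1^0\|\le Ch$. For $|y|\ge C_1h$, formulas (\ref{eq:2.4}) and (\ref{eq:2.5}) give
$$\|(M_1^0)^{-1}\|_{\rm tr}\le Ch^{-d}+C\sum_{\omega\in\mathcal{S}_1,\ h\omega\le4}\frac1{h+|h\omega-|z||}\le Ch^{-d}\log(1/h).$$
So $\log|D_1/D_1^0|\le Ch^{1-d}\log(1/h)$ there. At $\zeta_\pm$ the matrix $(M_1^0)^{-1}M_1$ is $I+O(h)$, whence $\log|D_1/D_1^0|\ge-Ch^{1-d}$.

Take $\psi\in C_0^\infty(-\theta_2,\theta_2)$ with $0\le\psi\le1$ and $\psi=1$ on $[-\theta,\theta]$. Let $\varphi_0(\sigma)$ be a trapezoidal function of height at most one, with slopes $0$ and $\pm h^{-1/2}$, supported in $[-1/2,1/2]$. Put $\varphi=\varphi_0(\sigma)\psi(y)$. Then $\Delta\varphi$ is the sum of a bounded function and of measures with densities $O(h^{-1/2})$ on at most four vertical segments. By (\ref{eq:6.2}), for both $\Phi=D$ and $\Phi=D_1/D_1^0$,
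\begin{equation}\label{eq:6.6}
\int\big|\log|\Phi|\big|\,|\Delta\varphi|\le Ch^{-1/2}\Theta\log(1/h)=O(h^{-d+1/2-3\epsilon}).
\end{equation}
Taking $\Phi=D_1/D_1^0$, we obtain
\begin{equation}\label{eq:6.7}
\sum_{D_1=0}\varphi=\sum_{D_1^0=0}\varphi+O(h^{-d+1/2-3\epsilon}).
\end{equation}

Now apply Green's formula to $\log|D^\eta|$ in each half of $\mathcal{R}$. On $y=0$ we have $\partial_y\varphi=0$ and $\partial_y\log|D^\eta|=-\vartheta_\eta'$. The zeros of $D_2^\eta$ lie in the upper half, and those of $D_1$ in the lower half. Therefore
$$2\pi\Big(\sum_{F^\eta=0,\ y>0}\varphi-\sum_{D_2^\eta=0}\varphi\Big)=\int_{y>0}\log|D^\eta|\,\Delta\varphi-\int\varphi_0'\vartheta_\eta\,d\sigma,$$
$$2\pi\Big(\sum_{F^\eta=0,\ y<0}\varphi-\sum_{D_1=0}\varphi\Big)=\int_{y<0}\log|D^\eta|\,\Delta\varphi+\int\varphi_0'\vartheta_\eta\,d\sigma.$$
Let $\eta\to0$ with $h$ and $t$ fixed. Then $F^\eta\to F$ and $D_2^\eta\to D_2$ locally uniformly, so $\log|D^\eta|\to\log|D|$ in $L^1(|\Delta\varphi|)$. Since $F$ has no real zeros, the zeros of $F^\eta$ in each open half converge to those of $F$ in the same half. From (\ref{eq:6.3}), (\ref{eq:6.6}) and (\ref{eq:6.7}) we conclude that
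$$\sum_{F=0,\ y>0}\varphi=\sum_{D_2=0}\varphi+O(h^{-d+1/2-3\epsilon}),\qquad\sum_{F=0,\ y<0}\varphi=\sum_{D_1^0=0}\varphi+O(h^{-d+1/2-3\epsilon}).$$

By Lemma \ref{6.1}, only $O(\Theta)$ of these zeros have $|y|>\theta$. Choose $\varphi_0$ above, and then below, the characteristic function of $(\sigma_1,\sigma_2]$, and equal to it outside the $h^{1/2}$-neighbourhoods of the endpoints. By (\ref{eq:2.5}), for either choice the sums over the zeros of $D_1^0$ and $D_2$ equal $\tau_jh^{-d}(e^{d\sigma_2}-e^{d\sigma_1})+O(h^{-d+1/2})$, with $j=1$ and $j=2$ respectively. This proves (\ref{eq:6.5}) and its analogue in the lower half-plane.
\eproof

\section{Weyl asymptotics}

Fix $t>0$. Every compact subset of $\{\Re\lambda>0\}$ lies in $\mathcal{Q}$ for a suitable choice of $\lambda_0$, $\theta_1$ and $h$. So the first assertion of Theorem \ref{1.1} follows from Propositions \ref{4.2} and \ref{5.1}.

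Put $h_\ell=e^{-\ell/4}$, and suppose that (\ref{eq:6.4}) holds for $h=h_\ell$ and all large $\ell$. We sum the estimates of Proposition \ref{6.3} over the annuli $h_\ell^{-1}<|\lambda|\le\min(r,h_{\ell+1}^{-1})$. This gives (\ref{eq:1.4}) and (\ref{eq:1.5}) with $3\epsilon$ in place of $\epsilon$. The restriction $\theta>3\pi/8$ is harmless: by the bound on the sum of $|\arg\lambda|$, decreasing $\theta$ removes only $O(r^{d-1+2\epsilon})$ eigenvalues. It remains to verify (\ref{eq:6.4}).

\medskip
{\it Proof of Theorem \ref{1.2}.} By Proposition \ref{4.3}(a) and the last assertion of Proposition \ref{5.1}, condition (\ref{eq:6.4}) holds for all small $h$, whatever the choice of $\epsilon$ and $\theta$.
\eproof

{\it Proof of Theorem \ref{1.1}.} Fix $\epsilon$, $\theta$ and a compact interval $I\subset(0,\infty)$. Let $U\subset\mathbb{C}$ be a bounded domain containing $I$ and the points $t_\pm$ of Proposition \ref{4.3}(c). In the anisotropic case we take a disc. In the isotropic case we take $U=\{t_0<|t|<t_1,\ |\arg t|<\pi/8\}$ with $t_0>0$. We make all the constructions above uniformly for $t\in U$.

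Proposition \ref{4.2} applies at $z=z_\pm$ for all $t\in U$, so $D(z_\pm)$ is holomorphic in $t\in U$. By Propositions \ref{5.1} and \ref{4.3}(c), for a suitable constant $C$ the functions
$$\phi_h^\pm(t)=Ch^{1-d-\epsilon}-\log|D(z_\pm)|$$
are non-negative and superharmonic in $U$, and $\phi_h^\pm(t_\pm)\le2Ch^{1-d-\epsilon}$.

Let $\varpi$ be a measure on $I$ such that $\varpi(I')\le|I'|^\beta$ for some $\beta>0$ and all intervals $I'$. Its logarithmic potential is bounded, so (\ref{eq:6.1}) gives $\int\phi_h^\pm d\varpi\le C'h^{1-d-\epsilon}$. Hence the set of $t\in I$ at which (\ref{eq:6.4}) fails has $\varpi$-measure $O(h^\epsilon)$.

Let $\mathcal{E}'$ be the Borel set of $t\in I$ at which (\ref{eq:6.4}) fails for infinitely many $h_\ell$. By the Borel--Cantelli lemma, $\varpi(\mathcal{E}')=0$ for every such $\varpi$. By Frostman's lemma, $\mathcal{E}'$ has Hausdorff dimension zero. We let $\mathcal{E}$ be the union of the sets $\mathcal{E}'$ over sequences $\epsilon\to0$ and $\theta\to\pi/2$, and over a sequence of intervals exhausting $(0,\infty)$.
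\eproof

{\it Proof of Theorem \ref{1.3}.} We are in situation (c) of Proposition \ref{4.2}. Fix a small $h$. The operator $P_\sharp(t)$ is holomorphic in $t$ and bounded on $\mathcal{H}$ for $|t|\le2$. So $P_\sharp(t)-P_\sharp(0)=O(t)$ on $\mathcal{H}$, uniformly in $\lambda\in\mathcal{Q}$. By (\ref{eq:4.2}) and the resolvent identity,
\begin{equation}\label{eq:7.1}
\|P_\sharp(t)^{-1}-P_\sharp(t')^{-1}\|_{H^{s_0}\to H^{-s_0}}\le C_h(t+t'),\qquad0<t,t'\le1.
\end{equation}
Hence $T_\sharp^{-1}:H^s\to H^{-s}$ converges in norm as $t\to0^+$. It follows that $\mathcal{M}-I$ converges in trace norm, and that $F$ converges locally uniformly in $\mathcal{Q}$. Call the limits $\mathcal{M}_0-I$ and $F_0=\det\mathcal{M}_0$.

By Propositions \ref{4.3}(b) and \ref{5.1}, $|F(z_+)|$ is bounded from below uniformly in $t$. So $F_0\not\equiv0$. By Hurwitz's theorem, the transmission eigenvalues in $\mathcal{Q}$ converge, with multiplicities, to the zeros of $F_0$. These zeros therefore do not depend on the auxiliary choices. Letting $\mathcal{Q}$ exhaust the right half-plane, we obtain $Z_0$.

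Given two absorption profiles $m$ and $m'$, we can use the same auxiliary constants and the same space $\mathcal{H}$ for both. The operator $P_\sharp(0)$ is then common to the two. So (\ref{eq:7.1}) remains true when $P_\sharp(t)$ is built from $m$ and $P_\sharp(t')$ from $m'$. Thus $F_0$, and hence $Z_0$, is independent of the profile.

Suppose that $(u_1,u_2)$ is a non-zero smooth solution of (\ref{eq:1.1}) with $t=0$, and let
$$v=(f,g_1,g_2)=(u_1|_\Gamma,\Pi u_1,\Pi u_2).$$
By (\ref{eq:2.3}), $v\neq0$. As $t\to0$, the vectors $M_jg_j-Y_jf$ tend to zero, and
$$\widetilde Tf+\mu h^{-1}(Y_1'g_1-Y_2'g_2)\to0\quad\mbox{in }H^s.$$
By (\ref{eq:4.3}) we get $\mathcal{M}_0v=0$, so that $\lambda\in Z_0$.

Finally, (\ref{eq:6.4}) holds for all small $h$, uniformly in $0<t\le1$. We add the two counts of Proposition \ref{6.3} and let $t\to0$. Points of $Z_0$ on the boundary of a counting region are handled by slightly enlarging and shrinking the region, which does not change the form of (\ref{eq:6.5}). Summing over the annuli as above, we obtain (\ref{eq:1.7}).
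\eproof

\end{document}
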